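\documentclass[onecolumn,notitlepage,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Stable soliton patterns of arbitrary shape and high-charge vortices in lattices with the inverted cubic-quintic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that a lattice potential, combined with defocusing cubic and focusing quintic terms, supports stable one- and two-dimensional (1D and 2D) solitons with a few narrow peaks, which may serve as bit pixels. We prove that, in a sufficiently deep lattice, \emph{every} finite set of wells carries a spectrally stable soliton in the semi-infinite bandgap (SIBG). The required depth depends neither on the number of pixels nor on their arrangement. The result holds in 1D, 2D and 3D, and covers square, triangular, honeycomb and aperiodic arrays of identical wells. Deep square lattices also support spectrally stable vortices of any prescribed charge $S\geq 3$. Finally, for the 1D parameters at which stability was reported to end at power $P=1.83$, we prove that nodeless solitons form a nonlinearly stable set at each $P\in[1.82,2]$. This interval extends beyond the Townes power.
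\end{abstract}

\maketitle

\section*{Introduction}

Self-focusing builds solitons, but it also destroys them through collapse. For the quintic nonlinearity, the collapse is critical in one dimension (1D) and supercritical in 2D and 3D \cite{Berge}. Lattice potentials are a standard remedy. They stabilize fundamental and vortex solitons in cubic media \cite{BMS,YM} and in media where the cubic and quintic terms are both focusing \cite{DM}. Groups of lattice solitons with suitable phases can encode images, as numerical and experimental studies have shown \cite{KETC,YZ}.

Zeng, Malomed, Mihalache and Zhu \cite{Zeng} considered the \emph{inverted} cubic-quintic (CQ) nonlinearity, whose cubic part is defocusing and whose quintic part is focusing. At lattice depth $V_0=6$ they numerically found stable 1D solitons with up to four peaks, and stable 2D fundamental, quadrupole and vortex solitons, all in the semi-infinite bandgap (SIBG). They proposed these states as bit pixels, and left higher charges and other lattices open. They also reported that the 1D fundamental solitons are unstable at powers $P>1.83$, although the Vakhitov-Kolokolov (VK) criterion \cite{VK} still holds there.

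The use of solitons as pixels requires stability of an arbitrary pattern, which no finite list of examples can establish. The theory is most developed for discrete models. There, arbitrary patterns persist at weak coupling \cite{MA}, and the stability of a given pattern is read from an effective energy of its phases \cite{AMS,Kap,PKF}. For the continuous equation with a periodic potential, Ackermann and Weth \cite{AW} constructed positive multi-peak states and proved their instability. Bengel and de Rijk \cite{BdR} obtained spectral criteria for a fixed number of distant pulses in 1D, and proved the stability of periodic trains against co-periodic perturbations. He, Ikoma and Ji \cite{HIJ} found local energy minimizers for supercritical nonlinearities that are focusing at low intensity, which excludes the inverted case. We know of no stability theorem for the continuous equation that covers all finite patterns at once.

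The objective of this work is to prove such a theorem. We borrow the effective energy of the phases from Refs.~\cite{AMS,Kap,PKF}. The new step is to show that any local maximum of the \emph{exact} reduced action is spectrally stable, even if it is degenerate, with estimates independent of the number of pixels. A maximum always exists, so the interactions between the pixels need not be computed. We also construct stable high-charge vortices, and extend the stable 1D power range at the parameters of Ref.~\cite{Zeng}.

The theorems are stated under Results, and their limitations are collected in the Conclusion. The model and the proofs are given under Methods. No simulations are used.

\section*{Results}

\subsection*{One-dimensional solitons}

We start with Eq.~(\ref{NLS}) and potential (\ref{V}) at the parameters of Ref.~\cite{Zeng}. The energy $H$, defined in Eq.~(\ref{PH}), is unbounded below at powers above the Townes value, $P_T=\sqrt6\,\pi/4\approx1.924$. We therefore minimize it under a bound on the intensity. Put $\rho_*=3/4+\sqrt{150+9/16}\approx13.02$.

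\begin{theorem}\label{T1}
Let $D=1$, $V_0=6$, $g=1$ and $1.82\leq P\leq2$. The set $\mathcal G_P$ of minimizers of $H$, among fields of power $P$ with $\max|u|^2<\rho_*$, is not empty. Up to a constant phase, each of them is a positive, spectrally stable soliton in the SIBG. The set $\mathcal G_P$ is orbitally stable: solutions that start sufficiently close to it in $H^1$ exist for all $z$ and stay arbitrarily close to it.
\end{theorem}

Thus neither $P=1.83$ nor $P_T$ limits the power of stable nodeless solitons. We do not prove that these minimizers lie on the branch computed in Ref.~\cite{Zeng}. If they do, the weak oscillations seen there at high power are not due to an unstable eigenvalue. Otherwise, they are additional stable states.

\subsection*{Soliton patterns in one, two and three dimensions}

We call a positive soliton $\Phi$ in the SIBG a \emph{regular pixel} if it meets the standard stability conditions: the operator $L_+$ in Eq.~(\ref{Lpm}) has exactly one negative eigenvalue and no kernel, and the strict VK inequality $dP/db>0$ holds.

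In a deep lattice we use the variables
\begin{equation}
\varepsilon=(2V_0)^{-1/4},\qquad y=x/\varepsilon,\qquad u=\varepsilon^{1/2}U.
\label{scale}
\end{equation}
The cubic coefficient and the propagation constant become $\varepsilon g$ and $\varepsilon^2b$, and each well approaches the harmonic trap $|y|^2/2$. Let $\mathcal R_D$ be the set of pairs $(\gamma,\beta)$, with $\gamma\geq0$ and $\beta>-D/2$, for which this trap has a radial regular pixel with cubic coefficient $\gamma$ and propagation constant $\beta$.

\begin{lemma}\label{L1}
For $D=1,2,3$ there are $\gamma_0,\nu_0>0$ such that $\mathcal R_D$ contains all pairs with $0\leq\gamma\leq\gamma_0$ and $0<\beta+D/2\leq\nu_0$. In addition, $\mathcal R_1$ contains $(0,\beta)$ for every $\beta>-1/2$.
\end{lemma}

A \emph{pattern} is a finite nonempty set of wells, with centers $y_1,\dots,y_N$. A soliton \emph{carries} the pattern with accuracy $\eta$ if there are phases $\theta_j$ with the following property. On every unit cube, the soliton differs by less than $\eta$ in the $H^1$ norm from $e^{i\theta_j}\Phi(y-y_j)$, where $y_j$ is the nearest occupied well. Our main result is the following.

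\begin{theorem}\label{T2}
Let $D\in\{1,2,3\}$ and $\eta>0$.

(a) Fix an array of identical wells, as defined under Methods, and a pair $(\gamma,\beta)\in\mathcal R_D$ with pixel $\Phi$. There is $\delta>0$ such that, whenever
\[
\varepsilon<\delta,\qquad|\varepsilon g-\gamma|<\delta,\qquad|\varepsilon^2b-\beta|<\delta,
\]
every pattern is carried with accuracy $\eta$, in the variables (\ref{scale}), by a spectrally stable soliton with propagation constant $b$ in the SIBG.

(b) Suppose that the lattice (\ref{V}), of any depth, has a regular pixel $\Phi$ at some $g$ and $b$. There is $R$ such that every pattern whose wells are at least $R$ apart is carried with accuracy $\eta$, in the original variables, by a spectrally stable soliton with the same $g$ and $b$.

The constants $\delta$ and $R$ do not depend on the pattern or on $N$.
\end{theorem}

By Lemma~\ref{L1}, part (a) needs no unverified spectral assumption. It allows neighboring wells to be occupied, and the pixels have width of order $V_0^{-1/4}$. A fixed cubic coefficient, such as $g=1$, corresponds to $\gamma=0$. For $\gamma>0$, both nonlinear terms survive in the limit. In 3D, the theorem provides spectrally stable solitons although the focusing term is energy-critical.

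\subsection*{Two-dimensional vortex solitons}

A pattern may be carried by several stable solitons with different phases. Closed loops give vortices.

\begin{theorem}\label{T3}
Let $(\gamma,\beta)\in\mathcal R_2$, and let $S\geq3$ be an integer. In the square lattice (\ref{V}), take the $2S+2$ wells on the boundary of a block of $3\times S$ wells. Under the conditions of Theorem~\ref{T2}(a), with $\delta$ now depending on $S$, this pattern is carried by a spectrally stable vortex of charge $S$. That is, the field has no zeros on the rectangle joining the wells, and its phase increases by $2\pi S$ around it.
\end{theorem}

The proof also identifies the phases selected in Theorem~\ref{T2}(a) for a fixed pattern in the square lattice that is connected by nearest-neighbor bonds. As $\varepsilon\to0$, neighboring pixels acquire opposite signs. The $2\times2$ block gives the quadrupole.

\section*{Conclusion}

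One regular pixel is enough to produce stable solitons of every shape, provided that the lattice is deep or the pixels are well separated. Deep lattices with the inverted CQ nonlinearity have such pixels in 1D, 2D and 3D. This gives a rigorous basis to the proposal of Ref.~\cite{Zeng} and, for deep lattices, answers its questions about high charges and other geometries. At the 1D parameters of that work, stable solitons exist at least up to $P=2$.

The results have three limitations. First, the stability of multi-pixel states is spectral, as in the eigenvalue analysis of Ref.~\cite{Zeng}; nonlinear stability is not claimed for them. Second, $\delta$ and $R$ are not explicit. We have not shown that $V_0=6$ is deep enough for Theorem~\ref{T2}(a), or that the solitons of Theorem~\ref{T1} are regular pixels. Third, Theorem~\ref{T3} does not cover $S=1,2$.

\section*{Methods}

\subsection*{The basic equations}

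The model of Ref.~\cite{Zeng}, written for $x\in\mathbb R^D$ and $g\geq0$, is
\begin{gather}
iE_z=-\tfrac12\nabla^2E+VE-f(E),\qquad f(u)=|u|^4u-g|u|^2u,\label{NLS}\\
V=V_0\sum_{k=1}^D\sin^2x_k.\label{V}
\end{gather}
It conserves the power and the energy,
\begin{equation}
P=\int|E|^2,\qquad H=\int\left(\tfrac12|\nabla E|^2+V|E|^2+\tfrac g2|E|^4-\tfrac13|E|^6\right).\label{PH}
\end{equation}

More generally, an \emph{array of identical wells} is a potential $V=V_0\mathcal V$ with a bounded continuous function $\mathcal V\geq0$ of the following kind. Its zeros $x_j$ are uniformly separated, $\mathcal V(x_j+x)=|x|^2+o(|x|^2)$ uniformly in $j$, and $\mathcal V$ has a positive lower bound outside the balls $|x-x_j|<s$ for each $s>0$. Besides Eq.~(\ref{V}), this includes triangular, honeycomb and quasiperiodic arrangements of equal isotropic wells.

Solitons $E=Ue^{ibz}$ are nonzero finite-energy solutions of
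\begin{equation}
AU=f(U),\qquad A=-\tfrac12\nabla^2+V+b.\label{stat}
\end{equation}
They belong to the SIBG if $\inf\operatorname{spec}A>0$. We regard the fields as a real space with product $\ip uv=\mathrm{Re}\int u\bar v$, and denote multiplication by $i$ by $J$. Perturbations proportional to $e^{\lambda z}$ satisfy, in the complexification of this space,
\begin{equation}
\cL v=\lambda Jv,\qquad \cL=A-f'(U).\label{eig}
\end{equation}
The soliton is \emph{spectrally stable} if there is no eigenvalue with $\mathrm{Re}\,\lambda\neq0$. There is then no spectrum at all off the imaginary axis, because $A-\lambda J$ is invertible there and $f'(U)$ is relatively compact. Since $\ip{\cL v}v$ is real and $\ip{Jv}v$ is imaginary, every eigenmode obeys
\begin{equation}
\ip{\cL v}v=0\qquad\text{if }\mathrm{Re}\,\lambda\neq0.\label{zero}
\end{equation}
For real $U$, the operator $\cL$ acts on the real and imaginary parts as
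\begin{equation}
L_+=A+3gU^2-5U^4,\qquad L_-=A+gU^2-U^4.\label{Lpm}
\end{equation}
If $U>0$, then $U$ is the ground state of $L_-$, so $L_-\geq0$ and its kernel is spanned by $U$.

\subsection*{Stability beyond the Townes power: proof of Theorem \ref{T1}}

We use the method of Cazenave and Lions \cite{CL} for local minimizers, cf.\ Ref.~\cite{BBJV}. Let $\mu$ be the bottom of the spectrum of $-\frac12\partial_x^2+6\sin^2x$. Write
\[
\tilde H=H-\mu P=Q+I_4-I_6,\qquad I_4=\tfrac12\int|u|^4,\qquad I_6=\tfrac13\int|u|^6,
\]
where the quadratic part $Q$ is nonnegative. Let $\mathcal O=\{u\in H^1:\max|u|^2<\rho_*\}$.

\emph{The band edge.} The value $\mu$ is attained on an even $\pi$-periodic function. In the basis $1,\sqrt2\cos2nx$, the operator $-\partial_x^2+12\sin^2x-2\cdot1.58$ is tridiagonal. Its diagonal entries are $4n^2+2.84$. The first off-diagonal entry is $-3\sqrt2$, and the others are $-3$. Elimination from the bottom of any finite section gives pivots $d_n\geq38$ for $n\geq3$, and
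\[
d_2\geq18.84-\frac9{38}>18.6,\qquad d_1\geq6.84-\frac9{18.6}>6.35,\qquad d_0\geq2.84-\frac{18}{6.35}>0.
\]
Hence $\mu\geq1.58$.

\emph{A trial state.} The positive Gaussian with $u^2=(2P/\sqrt\pi)e^{-4x^2}$ lies in $\mathcal O$ and has
\[
\frac HP=1+3(1-e^{-1/4})+\frac P{\sqrt{2\pi}}-\frac{4P^2}{3\sqrt3\,\pi}<1.664+0.399P-0.245P^2.
\]
The constant term shows that $\mu<1.67$. For $P\geq1.82$ the right-hand side is below $1.579$. Therefore the infimum $m$ of $\tilde H$ over the fields of power $P$ in $\mathcal O$ is negative. It is finite because $I_6\leq\rho_*^2P/3$.

\emph{A barrier against collapse.} The polynomial $G(\rho)=50+\rho/2-\rho^2/3$ is nonnegative on $[0,\rho_*]$. Suppose that $\hat\rho=\max|u|^2\leq\rho_*$. Drop $V\geq0$ and use $\frac12|u'|^2+|u|^2G\geq\sqrt{2G}\,|u||u'|$ on both sides of the maximum. This gives
\[
H+50P\geq\int_0^{\hat\rho}\sqrt{2G(\rho)}\,d\rho.
\]
With $r_0^2=150+9/16$, the integral at $\hat\rho=\rho_*$ equals
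\[
\sqrt{\frac23}\left[\frac{\pi r_0^2}4+\int_0^{3/4}\sqrt{r_0^2-s^2}\,ds\right]\geq\left(50+\frac3{16}\right)P_T+\frac{15}2>104.
\]
Since $104-51.67\cdot2.001>0$, there is $\rho_1<\rho_*$ such that
\begin{equation}
\tilde H(u)>0\qquad\text{if }\rho_1\leq\max|u|^2\leq\rho_*\text{ and }P(u)\leq2.001.\label{barrier}
\end{equation}

\emph{Compactness.} We claim that
\begin{equation}
\tilde H(u)>mP(u)/P\qquad\text{for }u\in\mathcal O,\quad0<P(u)<P.\label{sub}
\end{equation}
This is clear if $\tilde H(u)\geq0$. Otherwise $I_6>I_4$, and for $\tau>1$
\[
\tilde H(\sqrt\tau u)-\tau\tilde H(u)=(\tau^2-\tau)I_4-(\tau^3-\tau)I_6<0.
\]
By Eq.~(\ref{barrier}), $\sqrt\tau u$ stays in $\mathcal O$ up to $\tau=P/P(u)$, which proves the claim.

A minimizing sequence $u_n$ is bounded in $H^1$. Eventually $\tilde H(u_n)<0$, so $3/2<\max|u_n|^2<\rho_1$. After shifts by multiples of $\pi$, a subsequence converges weakly and locally uniformly to some $U\neq0$. Since $U$ decays at infinity, both $U$ and $u_n-U$ lie in $\mathcal O$ for large $n$. By the Brezis-Lieb lemma \cite{BL}, $\tilde H(u_n)=\tilde H(U)+\tilde H(u_n-U)+o(1)$, and the power splits in the same way. If $P(U)<P$, Eq.~(\ref{sub}) then gives $m>m$. Hence $u_n\to U$ in $L^2$, $L^4$ and $L^6$. It follows that $\tilde H(U)=m$ and that the convergence holds in $H^1$.

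\emph{Stability.} Data close to $\mathcal G_P$ have $\tilde H<0$ and power below $2.001$. By Eq.~(\ref{barrier}), their intensity never reaches $\rho_1$, so the solutions are bounded in $H^1$ and global. If data $E_n(0)$ approach $\mathcal G_P$, then for any $z_n$ the fields $E_n(z_n)$, normalized to power $P$, form a minimizing sequence. They therefore approach $\mathcal G_P$, which is the orbital stability.

If $U$ is a minimizer, so is $|U|$, and both solve Eq.~(\ref{stat}). Thus $|U|>0$, and equality of the kinetic energies forces a constant phase. Multiplying Eq.~(\ref{stat}) by $\bar U$ and integrating gives $(b+\mu)P=-3m+2Q+I_4>0$, so $b$ lies in the SIBG.

Finally, take $U>0$. Minimality gives $L_+\geq0$ on $U^\perp$. Equation (\ref{eig}) reads $L_+v_1=-\lambda v_2$, $L_-v_2=\lambda v_1$. If $\mathrm{Re}\,\lambda\neq0$, then $v_1\perp U$, and Eq.~(\ref{zero}) forces $L_-v_2=0$. Hence $v_1=v_2=0$. \hfill$\square$

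\subsection*{Pixels in a single well: proof of Lemma \ref{L1}}

This is the usual bifurcation from a linear mode \cite{RW}. Let $\psi_0$ be the normalized ground state of $H_0=-\frac12\nabla^2+\frac12|y|^2$. Put $\Phi=\sqrt s\,\psi$, with $\psi$ radial and $\int\psi^2=1$. The equation becomes
\[
(H_0+\beta)\psi+s_1\psi^3-s_2\psi^5=0,\qquad s_1=\gamma s,\quad s_2=s^2.
\]
For $D\leq3$ the domain of $H_0$ embeds in $L^\infty$. The implicit function theorem gives a smooth solution for small $(s_1,s_2)$, with
\[
\nu\equiv\beta+D/2=-c_4s_1+c_6s_2+O(s_1^2+s_2^2),\qquad c_n=\int\psi_0^n.
\]
It is positive, being the ground state of a small bounded perturbation of $H_0$.

Fix a small $s_0$, and then $\gamma_0,\nu_0>0$ such that $\nu(s_0)\geq\nu_0$ for $\gamma\leq\gamma_0$. Every $\nu\in(0,\nu_0]$ is then attained at some $s\leq s_0$. There $\nu>0$ implies $s_1=O(s_2)$, so
\[
s\,d\nu/ds=\nu+c_6s_2+O(s_2^2)>0.
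\]
As $s$ is the power, this is the VK inequality. The second eigenvalue of $L_+$ is close to $1$. The first is negative, because $\int\Phi^6-\gamma\int\Phi^4=\ip{A\Phi}\Phi>0$ gives $\ip{L_+\Phi}\Phi=2\gamma\int\Phi^4-4\int\Phi^6<0$.

The last statement of the lemma is due to Fukaya, Ikeda and Kikuchi (Theorem 1.1 and the proof of Theorem 1.2 in Ref.~\cite{FIK}). For the 1D harmonic trap with a focusing power up to the quintic one, they show that the positive even ground state is nondegenerate, has one negative direction, and has $dP/d\beta>0$ at all frequencies. \hfill$\square$

\subsection*{Construction of the patterns}

We treat both parts of Theorem~\ref{T2} together. It suffices to prove the conclusion eventually along any sequence of parameters and patterns for which $\delta\to0$ in part (a), or $R\to\infty$ in part (b). Below, $o(1)$ refers to this sequence. \emph{All constants $c,C,K>0$ and all terms $o(1)$ are independent of $N$ and of the phases.} The use of uniformly local norms follows the idea of Refs.~\cite{Ang,MA}.

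Let $W$ be the potential, rescaled to $W(y)=\mathcal V(\varepsilon y)/(2\varepsilon^2)$ in part (a), and let $A$ and $f$ be rescaled accordingly. Let $W_\infty$ be the potential of the single pixel, that is, $|y|^2/2$ or $V$. Choose $r\to\infty$ so slowly that the balls $B_j=\{|y-y_j|<2r\}$ are disjoint and $W-W_\infty(\cdot-y_j)=o(1)$ on them. Take a partition $\chi_0^2+\sum_j\chi_j^2=1$ with gradients $O(1/r)$, where $\chi_j$ is supported in $B_j$ and equals $1$ for $|y-y_j|\leq r$. We use the localization formula
\begin{equation}
\int|\nabla v|^2=\sum_{j\geq0}\int|\nabla(\chi_jv)|^2-O(r^{-2})\int|v|^2.\label{IMS}
\end{equation}
In part (a), applying it to all wells gives $A\geq\beta+D/2-o(1)$. So $A\geq c$ in both parts, and we are in the SIBG. The norm $\|v\|^2=\ip{Av}v$ dominates the $H^1$ norm uniformly. Its dual norm is denoted by $\|\cdot\|_*$.

Let $[u]$ be the supremum of the $H^1$ norms of $u$ on unit cubes. For $D\leq3$, the embedding $H^1\subset L^6$ on each cube and summation over the cubes give
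\begin{equation}
\|(f'(u)-f'(\tilde u))v\|_*\leq C[u-\tilde u]\,\|v\|\label{mult}
\end{equation}
when $[u]$ and $[\tilde u]$ are bounded.

\emph{One pixel.} Let $\Psi=-L_+^{-1}\Phi$ be the derivative of $\Phi$ with respect to the propagation constant. The VK inequality says that $p=\ip\Phi\Psi>0$. Since $\ip{L_+\Psi}\Psi=-p$, the operator $L_+$ is positive on the $L_+$-orthogonal complement of $\Psi$, which is $\Phi^\perp$. Fix a smooth real radial function $\zeta$, supported in the unit ball, with $\ip\zeta\Phi=1$. The operator $L_-$ is positive on both $\zeta^\perp$ and $\Psi^\perp$. As $L_\pm$ are compact perturbations of a coercive form, the linearization $\cL_\Phi$ at the pixel obeys, in its energy norm,
\begin{equation}
\ip{\cL_\Phi v}v+K\ip\Phi v^2+\ip{iY}v^2\geq c\|v\|^2\qquad\text{for }Y=\zeta\text{ and for }Y=\Psi.\label{one}
\end{equation}

\emph{Many pixels.} Cut off $\Phi$ and $\Psi$ smoothly and radially between the radii $r/2$ and $r$. Shift them to $y_j$, multiply by $e^{i\theta_j}$, and call the results $\phi_j$ and $n_j$. Put
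\[
u_\theta=\sum_j\phi_j,\qquad\zeta_j=ie^{i\theta_j}\zeta(\cdot-y_j).
\]
For $\alpha\in\mathbb R^N$, with Euclidean norm $|\alpha|$, write $\phi_\alpha=\sum\alpha_j\phi_j$, $n_\alpha=\sum\alpha_jn_j$ and $Z\alpha=\sum\alpha_j\zeta_j$. Then $Z^*\phi_\alpha=Z^*n_\alpha=0$ and $Z^*i\phi_\alpha=\alpha$.

If $[u-u_\theta]=o(1)$, the operator $\cL=A-f'(u)$ satisfies
\begin{gather}
\|\cL\,i\phi_\alpha\|_*+\|\cL n_\alpha+\phi_\alpha\|_*=o(|\alpha|),\label{ker}\\
\ip{\cL v}v+K\sum_j\ip{\phi_j}v^2+\sum_j\ip{Y_j}v^2\geq c\|v\|^2\qquad\text{for }Y_j=\zeta_j\text{ and for }Y_j=in_j.\label{coer}
\end{gather}
By Eq.~(\ref{mult}), it is enough to check this for $u=u_\theta$. The identities $L_-\Phi=0$ and $L_+\Psi=-\Phi$ hold for each cut-off pixel up to an error supported in $B_j$. Its action on $v$ is $o(\|\chi_jv\|)$, and $\sum\|\chi_jv\|^2\leq C\|v\|^2$. This gives Eq.~(\ref{ker}). For Eq.~(\ref{coer}), use Eq.~(\ref{IMS}), apply Eq.~(\ref{one}) to each $\chi_jv$, and note that $\cL=A$ on the support of $\chi_0$.

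\emph{Fixing the phases.} Introduce the action and its penalized version,
\[
\cS(u)=\tfrac12\ip{Au}u+\int\left(\tfrac g4|u|^4-\tfrac16|u|^6\right),\qquad\cS_\theta(u)=\cS(u)+\tfrac12|Z^*u|^2,
\]
with $\varepsilon g$ in place of $g$ in part (a). The Hessian of $\cS_\theta$ is $\cM=\cL+ZZ^*$. By Eq.~(\ref{coer}), $\ip{\cM v}v\geq c\|v\|^2$ on a subspace of codimension $N$. By Eq.~(\ref{ker}), $\ip{\cM v}v\leq-c\|v\|^2$ on the $N$-dimensional space of the $n_\alpha$. By the min-max principle, the operator representing this form has no spectrum in $(-c,c)$. So $\cM$ is invertible, and
\begin{equation}
\|v\|\leq C\|\cM v\|_*.\label{inv}
\end{equation}

Let $e_a(y)=e^{-\kappa|y-a|}$. Conjugation by $e_a$ changes $\cM$ by $O(\kappa)$ as a form. Indeed, $|\nabla e_a|\leq\kappa e_a$, and $e_a$ varies by a factor $1+O(\kappa)$ on the support of each $\zeta_j$. For a small fixed $\kappa$, Eq.~(\ref{inv}) therefore also holds in the norms
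\[
\|v\|_{\rm ul}=\sup_a\|e_av\|,\qquad\|h\|_{*,\rm ul}=\sup_a\|e_ah\|_*.
\]
Note that $[v]\leq C\|v\|_{\rm ul}$. The residual $\cS_\theta'(u_\theta)$ is a sum of errors $o(1)$ supported in the balls $B_j$. Since $\sum_j\sup_{B_j}e_a^2\leq C\int e_a^2\leq C$, we get $\|\cS_\theta'(u_\theta)\|_{*,\rm ul}=o(1)$.

Consider the map $w\mapsto w-\cM^{-1}\cS_\theta'(u_\theta+w)$, with $\cM$ taken at $u_\theta$, on the closed set $\{w\in H^1:\|w\|_{\rm ul}\leq c_0\}$. By Eq.~(\ref{mult}), for a small fixed $c_0$ it contracts both $\|\cdot\|$ and $\|\cdot\|_{\rm ul}$ by a factor $1/2$, and it preserves the set. Hence $\cS_\theta$ has a unique critical point $U_\theta\in H^1$ in this neighborhood of $u_\theta$. Moreover,
\begin{equation}
\|U_\theta-u_\theta\|_{\rm ul}=o(1),\qquad\|u-U_\theta\|\leq C\|\cS_\theta'(u)\|_*\label{fix}
\end{equation}
for every $u$ in the neighborhood. By Eq.~(\ref{inv}) and the implicit function theorem, $U_\theta$ is smooth in $\theta$.

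\emph{Selecting the phases.} The reduced action $F(\theta)=\cS_\theta(U_\theta)$ is a smooth function on the torus, so it has a maximum. Since $\partial\zeta_j/\partial\theta_j=i\zeta_j$,
\begin{equation}
\partial F/\partial\theta_j=-a_j\ip{\zeta_j}{U_\theta},\qquad a_j=-\ip{i\zeta_j}{U_\theta}=1+o(1).\label{dF}
\end{equation}
At any local maximum we thus have $Z^*U_\theta=0$, and hence $\cS'(U_\theta)=0$. By Eq.~(\ref{fix}), $U=U_\theta$ is a soliton carrying the pattern.

\subsection*{Stability of the patterns: proof of Theorem \ref{T2}}

We show that every local maximum of $F$ gives a spectrally stable soliton. At such a point, put $M=-F''\geq0$, $T\alpha=\sum\alpha_j\partial U_\theta/\partial\theta_j$ and $a=\mathrm{diag}(a_j)$. Differentiating $\cS_\theta'(U_\theta)=0$ and Eq.~(\ref{dF}) gives
\[
\cL T\alpha=-Z\omega,\qquad M\alpha=a\omega,\qquad\text{where }\omega=Z^*T\alpha-a\alpha.
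\]
Thus $\cM T\alpha=Za\alpha$, while $\cM\,i\phi_\alpha=Z\alpha+o(|\alpha|)$ by Eq.~(\ref{ker}). Equation (\ref{inv}) yields $\|T\alpha-i\phi_\alpha\|=o(|\alpha|)$. Consequently $\omega=o(|\alpha|)$ and $\|M\|=o(1)$.

Write $|\alpha|_M^2=\alpha\cdot M\alpha$. Because $M\geq0$, we have $|M\alpha|^2\leq\|M\|\,|\alpha|_M^2$. Therefore
\begin{equation}
\|\cL T\alpha\|_*=o(|\alpha|_M),\qquad\ip{\cL T\alpha}{T\alpha}=-|\alpha|_M^2-|\omega|^2=-(1+o(1))|\alpha|_M^2.\label{key}
\end{equation}
These bounds hold however small the eigenvalues of $M$ are. All the estimates extend to the complexification.

Let $X$ be the space of the vectors $w=T\alpha+n_\xi$. On it,
\begin{equation}
\ip{Jw}{w'}=p(\xi\cdot\bar\alpha'-\alpha\cdot\bar\xi')+o\big((|\alpha|+|\xi|)(|\alpha'|+|\xi'|)\big),\label{symp}
\end{equation}
so this form is uniformly nondegenerate. Suppose that $v\neq0$ solves Eq.~(\ref{eig}) with $\mathrm{Re}\,\lambda\neq0$. Decompose
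\[
v=w+h,\qquad w=T\alpha+n_\xi,\qquad\ip{Jh}{w'}=0\ \text{ for all }w'\in X.
\]
Then $\ip{Jn_j}h=0$ and $\sum_j|\ip{\phi_j}h|^2=o(\|h\|^2)$. Put $q^2=|\alpha|_M^2+p|\xi|^2$. Equations (\ref{ker}), (\ref{coer}) and (\ref{key}) give
\[
c\|h\|^2\leq\ip{\cL h}h\leq C\|h\|^2,\qquad\ip{\cL w}h=o(q\|h\|),\qquad\ip{\cL w}w=-(1+o(1))q^2.
\]
By Eq.~(\ref{zero}), $cq\leq\|h\|\leq Cq$. Hence $\|\cL v\|_*\leq Cq$, and in particular $q>0$. We now test Eq.~(\ref{eig}) three times.

\begin{enumerate}
\item Testing with $h$ gives $\ip{\cL v}h=\lambda\ip{Jh}h$. The left side has modulus at least $c\|h\|^2$, so $|\lambda|\geq c$.
\item Testing with $w'\in X$ gives $\lambda\ip{Jw}{w'}=\ip{\cL v}{w'}$. By Eq.~(\ref{symp}), $|\alpha|+|\xi|\leq Cq$. Thus $\|v\|\leq Cq$ and $|\alpha|_M\leq\|M\|^{1/2}|\alpha|=o(q)$.
\item Testing with $T\alpha'$ gives $\lambda\ip{Jw}{T\alpha'}=\ip v{\cL T\alpha'}=o(q|\alpha'|)$. By Eq.~(\ref{symp}), $|\xi|=o(q)$.
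\end{enumerate}
Together these give $q=o(q)$. The terms $o(1)$ do not depend on $\lambda$, $v$ or $N$, so this is eventually a contradiction. \hfill$\square$

\subsection*{Interaction of the pixels: proof of Theorem \ref{T3}}

We now compute $F$ for a fixed pattern in the square lattice, so the constants may depend on $N$. The estimates adapt the standard treatment of tunneling \cite{Agmon,HS}. Here $W=W_1(y_1)+W_1(y_2)$, where $y_1,y_2$ now denote coordinates and $W_1(s)=\sin^2(\varepsilon s)/(2\varepsilon^2)$. The wells lie at $2\ell j$, with $j\in\mathbb Z^2$ and $\ell=\pi/(2\varepsilon)$. We write $X\preceq Y$ for $X\leq e^{C/\varepsilon}Y$.

\emph{The lattice pixel.} Let $\Phi_0$ be the soliton constructed above for the single well at the origin and $\theta=0$, and let $\Phi_j$ be its translates. By uniqueness, it is real and has the symmetry of the square. In 2D, Eq.~(\ref{fix}) and local elliptic estimates show that all the solitons $U_\theta$ are uniformly bounded. They also show that $\Phi_0\to\Phi$ locally uniformly, and that $\Phi_0$ is uniformly small outside a large ball. So $\Phi_0=o(1)$ wherever it is negative. Testing its equation with its negative part, and using $A\geq c$, shows that this part vanishes. Thus $\Phi_0>0$.

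\emph{Upper bounds.} Fix $K_0$ so large that $-\frac12\nabla^2+\sum_k\min(W_1(y_k),K_0)+\varepsilon^2b\geq c$ for small $\varepsilon$. This is possible by Eq.~(\ref{IMS}), since the ground-state energy of the truncated 1D oscillator tends to $1/2$ as $K_0\to\infty$. Define
\[
\varphi(s)=\int_0^s\sqrt{2(W_1-K_0)_+},\qquad d_j(y)=\sum_{k=1}^2|\varphi(y_k)-\varphi(2\ell j_k)|,\qquad\sigma=\varphi(2\ell)=\frac2{\varepsilon^2}+O(\varepsilon^{-1}).
\]
Multiply the equation for $\Phi_0$ by $e^{2d}\Phi_0$, where $d=\min(d_0,n)$, and integrate. This gives
\[
c\int e^{2d}\Phi_0^2\leq\ip{(A-\tfrac12|\nabla d|^2)e^d\Phi_0}{e^d\Phi_0}\leq\int e^{2d}\Phi_0^6.
\]
Outside a fixed ball $\Phi_0^4\leq c/2$, and inside it $d$ is bounded. Letting $n\to\infty$ gives $\int e^{2d_j}\Phi_j^2\leq C$. Since $-\nabla^2\Phi_j\leq C\Phi_j$ and $|\nabla d_j|\leq C/\varepsilon$, we also have $\Phi_j\preceq e^{-d_j}$. Finally, $d_j+d_l\geq\sigma|j-l|_1$, so
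\begin{equation}
\sup\Phi_j\Phi_l+\int\Phi_j\Phi_l\preceq e^{-\sigma|j-l|_1}.\label{over}
\end{equation}

\emph{The reduced action.} Put $\tilde U=\sum e^{i\theta_j}\Phi_j$. Its residual $\cS'(\tilde U)$ is bounded pointwise by $C\sum_{j\neq l}\Phi_j\Phi_l$, and $|Z^*\tilde U|\preceq e^{-\sigma}$. Equations (\ref{fix}) and (\ref{over}) give
\begin{equation}
\|U_\theta-\tilde U\|\preceq e^{-\sigma},\qquad|F(\theta)-\cS(\tilde U)|\preceq e^{-2\sigma}.\label{app}
\end{equation}
Expand the polynomial $\cS(\tilde U)$, and put $t_{jl}=\ip{A\Phi_j}{\Phi_l}=\int f(\Phi_j)\Phi_l$. Each pair of wells contributes $t_{jl}\cos(\theta_j-\theta_l)$ through the quadratic part. It contributes $-2t_{jl}\cos(\theta_j-\theta_l)$ through the nonlinear monomials in which all indices but one coincide. Every other mixed monomial contains two factors of the form $\Phi_j\Phi_l$ with $j\neq l$, so its integral is $\preceq e^{-2\sigma}$. The same bound holds for $|t_{jl}|$ if $|j-l|_1\geq2$. By symmetry, all nearest neighbors have the same coefficient $t$. Hence, uniformly in $\theta$,
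\begin{equation}
\Big|F(\theta)-N\cS(\Phi_0)+t\sum_{\rm bonds}\cos(\theta_j-\theta_l)\Big|\preceq e^{-2\sigma}.\label{Fexp}
\end{equation}

\emph{A lower bound on $t$.} Since $f$ changes sign, the sign of $t$ is not evident. Let $\hat\Phi(y)=\Phi_0(2\ell-y_1,y_2)$ be the neighboring pixel, and put $\psi=\Phi_0-\hat\Phi$ and $\Omega=\{y_1<\ell\}$. Reflection and Green's formula give
\begin{equation}
t=-\frac12\int_{y_1=\ell}\Phi_0\,\partial_1\psi\,dy_2+2\int_\Omega f(\hat\Phi)\Phi_0.\label{flux}
\end{equation}
In $\Omega$ we have $\hat\Phi\preceq e^{-\sigma/2}$, so the last term has modulus $\preceq e^{-2\sigma}$.

The function $\psi$ vanishes at $y_1=\ell$ and solves $A\psi=B\psi$, where $B$ is a bounded difference quotient of $f$. At points of $\Omega$ where $\psi<0$, both pixels are small, so $B=o(1)$. Testing with the negative part gives $\psi\geq0$ in $\Omega$. In particular, $-\partial_1\psi\geq0$ at $y_1=\ell$.

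In the strip $0<y_1<\ell$, $|y_2|<\pi/2$, it follows that $(-\frac12\nabla^2+W_1(y_1)+C_1)\psi\geq0$ for some $C_1>0$. Also, $\psi\geq c$ on its side $y_1=0$. Let
\[
Y''=k^2Y,\qquad k^2=2W_1+2C_1+1,\qquad Y(\ell)=0,\quad Y'(\ell)=-1.
\]
The maximum principle gives $\psi\geq cY(y_1)\cos y_2/Y(0)$ in the strip. Since $k$ increases on $[0,\ell]$, we have $-(kY-Y')'\leq k(kY-Y')$. Therefore $Y(0)\leq\exp\int_0^\ell k\preceq e^{\sigma/2}$. By convexity, $Y\geq\ell-y_1$. For $|y_2|\leq1$ we conclude that
\begin{equation}
-\partial_1\psi(\ell,y_2)\succeq e^{-\sigma/2},\qquad\Phi_0(y)\succeq e^{-\sigma/2}\quad(0\leq y_1\leq\ell).\label{low}
\end{equation}
The second bound follows from $\Phi_0\geq\psi$ for $y_1\leq\ell-1$. It extends to $y_1\leq\ell$ by Harnack's inequality, whose constant is $e^{O(1/\varepsilon)}$ because $W=O(\varepsilon^{-2})$. Equations (\ref{flux}) and (\ref{low}) give $t\succeq e^{-\sigma}$. Thus $t>0$, and the error in Eq.~(\ref{Fexp}) is $o(t)$.

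\emph{The vortex.} For $S\geq3$, the only bonds between the $N=2S+2$ wells are those along the loop. Number the wells consecutively and take $\theta_j=j\vartheta$, where
\[
\vartheta=\frac{2\pi S}N=\frac{\pi S}{S+1}\in\left(\frac\pi2,\pi\right).
\]
This is a critical point of $-\sum\cos(\theta_{j+1}-\theta_j)$, with Hessian $\cos\vartheta\sum(\alpha_{j+1}-\alpha_j)^2$. Since $\cos\vartheta<0$, it is a strict local maximum modulo the common phase, on which $F$ does not depend. By Eq.~(\ref{Fexp}), $F$ has a local maximum at distance $o(1)$. The corresponding soliton $U$ is spectrally stable by the preceding subsection.

Equation (\ref{app}) and elliptic regularity give $\sup|U-\tilde U|\preceq e^{-\sigma}$. On the segment between wells $j$ and $j+1$, all other pixels are $\preceq e^{-\sigma}$. The sum $e^{i\theta_j}\Phi_j+e^{i\theta_{j+1}}\Phi_{j+1}$ stays in a sector of opening $\vartheta+o(1)<\pi$, and its modulus is $\succeq e^{-\sigma/2}$ by Eq.~(\ref{low}). So $U$ has no zeros on the segment, and its phase increases there by $\vartheta+o(1)$. The total increase is a multiple of $2\pi$, and therefore equals $N\vartheta=2\pi S$. \hfill$\square$

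\section*{Data availability}

No data were generated in this work.

\end{document}
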